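# Two derived sets suffice: a short proof of the topological characterisation of higher stationarity on $\mathcal P_\kappa(A)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torres and, independently, Cody, Lambie-Hanson and Zhang showed that the limit points of a set in the $n$-th derived topology on $\mathcal P_\kappa(A)$ are the points at which it is $n$-simultaneously stationary. We give a short, self-contained proof of this theorem and of the accompanying ideal theorem, at all ordinal levels. One lemma about $T_1$ spaces shows that the derivative operators satisfy the recursion that defines simultaneous stationarity. No combinatorics of higher stationary sets is needed.

## 1. The theorem

### Derived topologies

Let $(X,\tau_0)$ be a topological space. By recursion on the ordinal $\xi$, let $\tau_\xi$ be the topology generated by
$$\tau_0\cup\{\partial_\zeta T:\zeta<\xi,\ T\subseteq X\},$$
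where $\partial_\zeta T$ is the set of $\tau_\zeta$-limit points of $T$.

Neighbourhoods need not be open. A *punctured neighbourhood* of $x$ is a set $N\setminus\{x\}$, where $N$ is a neighbourhood of $x$. Thus $x$ is a limit point of $S$ if and only if $S$ meets every punctured neighbourhood of $x$.

### The space $\mathcal P_\kappa(A)$

Let $\kappa$ be a regular limit cardinal, let $\kappa\subseteq A$, and put $\mathcal P_\kappa(A)=\{x\subseteq A:|x|<\kappa\}$. For $x,y\subseteq A$ write
$$\mu_x=|x\cap\kappa|,\qquad y\prec x\iff y\subseteq x\text{ and }|y|<\mu_x,$$
$$P_x=\{y:y\prec x\}=\mathcal P_{\mu_x}(x).$$
The relation $\prec$ is transitive and irreflexive, and $P_A=\mathcal P_\kappa(A)$.

Call $x$ *admissible* if $\mu_x$ is a regular limit cardinal. It will not matter whether $\omega$ is counted as one. The topology $\tau_0$ on $\mathcal P_\kappa(A)$ is generated by the singletons $\{x\}$ with $x$ inadmissible, together with the intervals
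$$(a,x]=\{y:a\prec y\prec x\}\cup\{x\}\qquad(x\text{ admissible},\ a\prec x).$$

### Simultaneous stationarity

By recursion on $\xi$, say that $S$ is *$\xi$-s-stationary at* $x\subseteq A$ if $x$ is admissible and the following holds.

- For $\xi=0$: the set $S\cap P_x$ is $\subseteq$-cofinal in $P_x$.
- For $\xi>0$: whenever $\zeta<\xi$ and $T,T'$ are $\zeta$-s-stationary at $x$, there is $y\in S\cap P_x$ at which both $T$ and $T'$ are $\zeta$-s-stationary.

This depends on $S$ only through $S\cap P_x$. Since $P_y\subseteq P_x$ for $y\prec x$, it makes no difference whether $T,T'$ are required to be subsets of $P_x$.

In the terminology of Torres [5, Definition 3.4], the condition says that $S\cap\mathcal P_{\mu_x}(x)$ is $\xi$-s-stationary *in* $\mathcal P_{\mu_x}(x)$. The case $x=A$ is $\xi$-s-stationarity in $\mathcal P_\kappa(A)$. As in [5] (see the proof of Lemma 3.21 there), the cardinal attached to a point $y$ is $|y\cap\kappa|$ at every depth of the recursion.

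**Theorem.** *Let $\xi$ be an ordinal, $x\in\mathcal P_\kappa(A)$ and $S\subseteq\mathcal P_\kappa(A)$.*

**(a)** *$x\in\partial_\xi S$ if and only if $S$ is $\xi$-s-stationary at $x$.*

**(b)** *$x$ is non-isolated in $\tau_\xi$ if and only if $\mu_x$ is a regular limit cardinal and $\mathcal P_{\mu_x}(x)$ is $\xi$-s-stationary in itself. So $\tau_\xi$ is non-discrete if and only if such an $x$ exists.*

**(c)** *The subsets of $\mathcal P_\kappa(A)$ that are not $\xi$-s-stationary in $\mathcal P_\kappa(A)$ form an ideal. It is proper if and only if $\mathcal P_\kappa(A)$ is $\xi$-s-stationary in itself.*

For finite $\xi$ these are the main results of [5]. Part (a) is Proposition 4.8, part (b) is Theorem 4.9, and part (c) is Proposition 3.25 together with Theorem 3.26.

## 2. Earlier proofs, and what is new

Bagaria proved the analogous theorem for ordinals [1, Proposition 2.10, Theorems 2.11 and 3.1]. The two-cardinal theorem is due to Torres [5]. Cody, Lambie-Hanson and Zhang [3] independently proved the topological characterisation for all $\xi<\kappa$, in a variant that also admits points with $\mu_x$ singular.

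These proofs all pass through an intersection property of the following kind.

> **(I)** If $S$ is $\xi$-s-stationary at $x$, and $T_i$ is $\zeta_i$-s-stationary at $x$ with $\zeta_i<\xi$ for $i=1,\dots,k$, then the set of $y\in S$ at which every $T_i$ is $\zeta_i$-s-stationary is $\xi$-s-stationary at $x$.

In [1] and [3], (I) and (a) are clauses of a simultaneous induction on the level, with a further induction on $k$.

In [5], the first level is handled using weak Mahloness and chains of length $\kappa$ (Propositions 3.6, 3.7 and 3.14). Then (I) is proved by a simultaneous induction with an inner induction and a case analysis (Proposition 3.23). Another induction gives (a), and a separate argument gives (c).

Beklemishev and Gabelaia [2, §10] analyse a single step $\tau\mapsto\tau^+$ in any space whose derived sets are closed. They show that reflection for two derived sets implies reflection for finitely many, and they describe the $\tau^+$-neighbourhoods. Their reflection condition is itself topological, as it asks that $x$ be a *limit point* of $\partial T\cap\partial T'$. Their basic neighbourhoods also retain an arbitrary $\tau$-open factor.

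**What is new** is the proof, and the general lemma in Section 3 on which it rests.

- The lemma mentions no stationary sets, orders or cardinals, and its proof uses no induction on the level.
- The only induction on the level is the observation that two relations satisfying the same recursion are equal. Level $1$, successor levels and limit levels are treated together.
- Property (I), clubs, Mahlo cardinals and transfinite chains are not used.
- Part (c) follows from (a) by adjoining one point to the space.

Both steps of the lemma have antecedents. The first is a minimal-counterexample form of the two-to-many idea of [2, Lemma 10.2]. The second moves a neighbourhood inside a derivative, as [1] and [3] do with derived sets of lower level. Hypothesis (R) below lets us do this with the entire open factor. No result from these papers is assumed.

## 3. Two derived sets suffice

Recall that derived sets in a $T_1$ space are closed. Indeed, if $x\notin\partial T$, take an open $V\ni x$ with $V\cap T\subseteq\{x\}$. Then $V\setminus\{x\}$ is open and misses $T$, so $V$ misses $\partial T$.

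If $\tau_0$ is $T_1$, then so is each finer topology $\tau_\eta$. Hence $\partial_\eta T$ is $\tau_\eta$-closed, and it is $\tau_\zeta$-clopen for every $\zeta>\eta$.

**Lemma.** *Let $x$ be a non-isolated point of a $T_1$ space $(X,\tau_0)$, and let $P\subseteq X$. Assume that, in $\tau_0$,*

> **(R)** *every neighbourhood of $x$ contains $P\cap F$ for some closed neighbourhood $F$ of $x$.*

*Let $\xi>0$ and let $N$ be a $\tau_\xi$-neighbourhood of $x$. Then there are $\zeta<\xi$ and $T,T'\subseteq X$ such that*
$$x\in\partial_\zeta T\cap\partial_\zeta T'\qquad\text{and}\qquad P\cap\partial_\zeta T\cap\partial_\zeta T'\subseteq N.$$

*Proof.* Some finite intersection of generators of $\tau_\xi$ contains $x$ and lies in $N$. We may include $\partial_0X$ among these generators. Let $\zeta<\xi$ be the largest index of a derived set that occurs, and write $\partial=\partial_\zeta$. The other generators are $\tau_\zeta$-open. So, repeating a term if necessary,
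$$x\in V\cap\partial T_1\cap\dots\cap\partial T_k\subseteq N,\qquad V\in\tau_\zeta,\quad k\ge2. \tag{1}$$
Keeping $\zeta$ fixed, choose an expression (1) with $k$ least.

*Step 1: $k=2$.* Suppose $k>2$, and consider the $\tau_\zeta$-closed set $C=\partial T_1\cap\partial T_2$. If $x\in\partial C$, replace these two terms by the single term $\partial C\subseteq C$. If $x\notin\partial C$, shrink $V$ so that $V\cap C=\{x\}$, and delete the terms $\partial T_3,\dots,\partial T_k$. Either way we contradict minimality.

*Step 2: removing $V$.* By the definition of $\tau_\zeta$, we have $x\in W\cap D\subseteq V$, where $W\in\tau_0$ and $D$ is a finite intersection of derived sets of index less than $\zeta$. (If there are none, $D=X$.) The set $D$ is $\tau_\zeta$-clopen.

Apply (R) to $W$ to get $F$, and put $U=F\cap D$. In $\tau_\zeta$, the set $U$ is a closed neighbourhood of $x$, and $P\cap U\subseteq V$. Now
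$$x\in\partial(U\cap T_1)\subseteq U\cap\partial T_1.$$
The membership holds because $U$ is a neighbourhood of $x$, and the inclusion holds because $U$ is closed. By (1), the sets $T=U\cap T_1$ and $T'=T_2$ are as required. ∎

## 4. Proof of the theorem

Let $X$ be either $\mathcal P_\kappa(A)$ or $\mathcal P_\kappa(A)\cup\{A\}$. In the second case $A$ is one more admissible point, and the intervals $(a,A]$ are added to the generators of $\tau_0$. We prove (a) for both spaces at once. Both sides of (a) fail at inadmissible points, so only admissible points need attention.

### Level zero

For every $z\in X$, the set $P_z\cup\{z\}$ is a neighbourhood of $z$, since it contains the generator $\{z\}$ or $(\varnothing,z]$. Each cone
$$F_a=\{y\in X:a\subseteq y\}$$
is closed, because $P_z\cup\{z\}$ misses $F_a$ whenever $z\notin F_a$.

Let $x$ be admissible. For $a\prec x$, the cone $F_a$ contains $(a,x]$, so it is a closed neighbourhood of $x$. We claim:
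$$\text{the sets }P_x\cap F_b\ \ (b\prec x)\text{ form a base of punctured $\tau_0$-neighbourhoods of }x. \tag{2}$$

These sets are punctured neighbourhoods by the preceding remarks. Their family is closed under finite intersections, since $P_x$ is closed under finite unions. So it suffices to find one inside each generator $(a,z]$ that contains $x$.

For such a generator, $a\prec x$, and either $x\prec z$ or $x=z$. Since $\mu_x$ is a limit cardinal, there is $c\subseteq x\cap\kappa$ with $|a|<|c|<\mu_x$. Put $b=a\cup c$, so that $b\prec x$. Every $y\in P_x\cap F_b$ satisfies $a\prec y\prec x$, and hence lies in $(a,z]$. This proves (2).

By (2), $x\in\partial_0S$ if and only if $S\cap P_x$ is cofinal in $P_x$. This is (a) for $\xi=0$.

### All higher levels

The hypotheses of the lemma hold at each admissible $x$, with $P=P_x$:

- The point $x$ is non-isolated, since $P_x$ is cofinal in itself.
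- The space is $T_1$. For admissible $z$ the set $P_z$ has no largest element, so by level zero no singleton has a limit point.
- Condition (R) holds by (2), as the cones there are closed neighbourhoods of $x$.

Let $\xi>0$. If $\zeta<\xi$ and $x\in\partial_\zeta T\cap\partial_\zeta T'$, then $P_x\cap\partial_\zeta T\cap\partial_\zeta T'$ is a punctured $\tau_\xi$-neighbourhood of $x$. By the lemma, these sets form a base of punctured neighbourhoods. Therefore $x\in\partial_\xi S$ if and only if, for all $\zeta<\xi$ and all $T,T'\subseteq X$,
$$x\in\partial_\zeta T\cap\partial_\zeta T'\quad\Longrightarrow\quad S\cap P_x\cap\partial_\zeta T\cap\partial_\zeta T'\ne\varnothing. \tag{3}$$
This is exactly the recursion defining "$S$ is $\xi$-s-stationary at $x$". Part (a) follows by induction on $\xi$.

### Parts (b) and (c)

Part (b) is (a) with $S=X=\mathcal P_\kappa(A)$.

For (c), apply (a) at the point $A$ of the space $\mathcal P_\kappa(A)\cup\{A\}$. The family in question is
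$$\{S\subseteq\mathcal P_\kappa(A):A\notin\partial_\xi S\}.$$
It is an ideal because, in any space, $\partial\varnothing=\varnothing$ and $\partial(S\cup S')=\partial S\cup\partial S'$. It is proper exactly when it omits $\mathcal P_\kappa(A)$, that is, when $\mathcal P_\kappa(A)$ is $\xi$-s-stationary in itself. ∎

## 5. Remarks

**1. The intersection property is now a corollary.** By (a), property (I) says that a $\tau_\xi$-limit point $x$ of $S$ remains a limit point when $S$ is intersected with $\bigcap_i\partial_{\zeta_i}T_i$. This holds because that set is a $\tau_\xi$-neighbourhood of $x$.

**2. Other notions of admissibility.** The regularity of $\kappa$ and of $\mu_x$ was never used. Parts (a) and (b) hold, with the same proof, for any notion of admissibility which implies that $\mu_x$ is an infinite limit cardinal. The same notion must be used to define both $\tau_0$ and s-stationarity.

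Admitting all such $x$ gives the variant in [3]. The $\prec$-cofinality used there agrees with $\subseteq$-cofinality at these points, by the proof of (2). One may also require that $x\cap\kappa$ itself be weakly inaccessible, which is the condition on reflection points used in [4].

**3. Other spaces.** The derivation of (3) works at any non-isolated point $x$ of any $T_1$ space, provided $P_x$ is a punctured neighbourhood satisfying (R). In a regular space (R) is automatic. Take an ordinal with its order topology, and $P_\alpha=\alpha$ at each limit ordinal $\alpha$. Then (3) is Bagaria's recursion for $\xi$-s-stationarity, and we recover [1, Theorem 2.11].

**4. Hypothesis (R) cannot be dropped.** Give an infinite set $X$ the cofinite topology. Every derived set is $\varnothing$ or $X$, so $\tau_\xi=\tau_0$ for all $\xi$. Let $P$ be any punctured neighbourhood of a point $x$, and let $y\in P$. The conclusion of the lemma then fails for $N=X\setminus\{y\}$.
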